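\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathsf{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\HD}{\mathrm{HD}}
\newcommand{\DEQ}{\mathsf{D}^{\mathrm{Eq}}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}

\title{A Short Proof of the Boosting Theorem for Communication Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

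\begin{abstract}
A communication protocol that makes $q$ queries to a constant-cost oracle can be turned into a
randomized protocol of cost $O(q\log q)$. Harms \& Riazanov (FSTTCS 2024) proved that the logarithm
can be removed for the \textsc{Equality} oracle, and cannot be removed for the \textsc{1-Hamming
Distance} oracle. Their lower bound is a reduction to a difficult theorem of Sa\u{g}lam (FOCS 2018).

We prove both statements from scratch. The upper bound is a depth-first search, analysed by one
union bound. The lower bound is a rectangle argument whose main step is Jensen's inequality applied
to a telescoping product. It also gives more than the original statement: $k$ copies of
\textsc{1-Hamming Distance} on $n$-bit strings cost $\Theta(k\log\min\{n,k\})$ for all $n,k\ge2$.
\end{abstract}

\section{Introduction}

The usual way to run many randomized subroutines safely is to repeat each one until a union bound
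covers them all. In communication complexity this comes up when Alice and Bob design a deterministic
protocol for a function $f$ around an \emph{oracle} for another function $g$, and then have to
answer the queries themselves using shared randomness. We are concerned with two oracles.

\begin{example}
The \textsc{Equality} oracle reports whether Alice's value $a$ is the same as Bob's value $b$. The
players can imitate it by comparing short random hashes of $a$ and $b$.
\end{example}

\begin{example}
The \textsc{1-Hamming Distance} oracle $\HD_1^n$ reports whether $x,y\in\zo^n$ are adjacent in the
hypercube. It too has a randomized protocol whose cost does not depend on $n$.
\end{example}

Let $\D^g(f)$ be the number of queries to $g$ needed to compute $f$, and let $\R_\delta(f)$ be the
randomized cost of $f$ with error $\delta$. If $g$ has constant randomized cost, then answering each
query with error $\delta/\D^g(f)$ gives
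\begin{equation}\label{eq:naive}
  \R_\delta(f)=O\left(\D^g(f)\cdot\log\frac{\D^g(f)}{\delta}\right).
\end{equation}
Harms \& Riazanov \cite{HR24} asked when one can do better, and found that the two examples have
opposite answers. The purpose of this paper is to give a simple proof of their theorem:

\begin{theorem}[\cite{HR24}; see Theorems~\ref{thm:eq} and~\ref{thm:hd}]\label{thm:main}
Every $f$ satisfies $\R_\delta(f)=O(\DEQ(f)+\log(1/\delta))$. On the other hand, if $f$ consists of
$k$ copies of $\HD_1^n$ with $n\ge4k^2$, then $\D^{\HD_1}(f)=k$ and $\R_{1/4}(f)=\Omega(k\log k)$.
\end{theorem}

The proof in \cite{HR24} uses a random walk on an enlarged protocol tree for the first part. For the
second, it uses an iterative randomized reduction from \textsc{$k$-Hamming Distance}, followed by
Sa\u{g}lam's lower bound for that problem \cite{Sag18}. We need none of these, and our only outside
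tool is convexity. Two consequences discussed in \cite{HR24} also benefit:

\medskip\noindent\textbf{Direct sums.}
The hypothesis $n\ge4k^2$ can be weakened to $n\ge k$, and we obtain the optimal bound for smaller
$n$ as well (Corollary~\ref{cor:tight}). When $n\ge k/\delta$ we get $\Omega(k\log(k/\delta))$,
which matches \eqref{eq:naive} in its dependence on the error too.

\medskip\noindent\textbf{Oracle separations.}
\textsc{1-Hamming Distance} cannot be computed with a constant number of \textsc{Equality} queries
\cite{HHH22,HWZ22}. The optimal bound $\Omega(\log n)$ of \cite{HHH22} now follows by setting $k=n$
and comparing our two theorems (Corollary~\ref{cor:sep}).

\subsection*{Earlier Work, Discussion \& an Open Problem}

Sa\u{g}lam proves two inequalities about $\langle v,P^tu\rangle$, where $P$ is a nonnegative
symmetric matrix and $u,v$ are nonnegative unit vectors. The easier one \cite[Theorem~1.3]{Sag18}
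says that $\langle v,P^{t+2}u\rangle\ge\langle v,P^tu\rangle^{1+2/t}$. With the corruption method,
it gives him a bound of $\Omega(k\log(1/\delta))$ for \textsc{$k$-Hamming Distance}. To reach
$\Omega(k\log k)$ at constant error he needs the harder one, near log-convexity
\cite[Theorem~1.4]{Sag18}, and this is what the proof in \cite{HR24} ultimately rests on.

Our observation is that for the direct sum, a version of the \emph{easier} inequality is enough. The
missing factor of $k$ inside the logarithm comes from the output: a $k$-bit answer can be spoiled in
$\Omega(k)$ different ways, and these errors add up. That $k$ copies should force error about $1/k$
on each copy is a familiar principle, which underlies the strong direct sum theorems of
\cite{MWY13,BB19,She26}. Indeed, another approach to the lower bound would be to combine Sherstov's
direct sum theorem for information complexity \cite{She26} with a small-error information bound
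such as that of \cite{BBG14}. Both are substantial results, and here a double count over rectangles
takes the place of the direct sum theorem.

Since our argument relies on the long output, it does not reprove Sa\u{g}lam's lower bound.

\begin{question}
Is there an equally short proof that \textsc{$k$-Hamming Distance} has cost $\Omega(k\log k)$?
\end{question}

\section{Definitions: Protocols and Oracles}

Logarithms are in base 2. A problem is a finite matrix $M$ with entries in an arbitrary set. Alice
holds a row $x$, Bob holds a column $y$, and they want $M(x,y)$. We let $\R_\delta(M)$ be the least
worst-case cost of a public-coin protocol that errs with probability at most $\delta$ on each input.
Once its coins are fixed, a protocol of cost $c$ partitions the inputs into at most $2^c$
\emph{rectangles} $A\times B$, each labelled with an output.

\begin{definition}[Oracle protocols]
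A protocol with oracle $g$ is a binary tree with outputs at its leaves. Each inner node $u$ carries
maps $a_u,b_u$ from the players' inputs to the inputs of an instance of $g$ of any size. On input
$(x,y)$, the \emph{correct path} starts at the root and turns left at $u$ if
$g(a_u(x),b_u(y))=1$, and right otherwise. We write $\D^g(M)$ for the least depth of a tree in which
the correct path always ends at a leaf labelled $M(x,y)$.
\end{definition}

This is equivalent to the definition by query sets in \cite{HR24}. Finally, $f^{\otimes k}$ is the
problem of computing all of $f(x_1,y_1),\dots,f(x_k,y_k)$.

\section{Boosting \textsc{Equality} Protocols by Depth-First Search}

We begin with the first half of Theorem~\ref{thm:main}. The proof in \cite{HR24} adapts the noisy
search of \cite{FPRU94}, which Nisan had applied to \textsc{Greater-Than} \cite{Nis93}. We keep the
idea of backtracking from those works, and the observation of \cite{HR24} that a single test can
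re-check every ``equal'' answer on a path. The change is that our search never returns to a node it
has rejected. There is then no need for padding the tree, for a charging argument, or for a
concentration inequality.

\medskip\noindent\textbf{Informal protocol sketch:}
Explore the tree depth-first, trying the ``equal'' branch first, and discard a node as soon as a
hash refutes the equalities that lead to it. A node of the correct path is never discarded, so the
search stays at the correct leaf once it gets there. To delay it for long, about half of all the
tests would have to be hash collisions.

\begin{theorem}\label{thm:eq}
For every matrix $M$ and every $\delta\in(0,1)$,
\[
  \R_\delta(M)\le20\,\DEQ(M)+5\lceil\log(1/\delta)\rceil .
\]
\end{theorem}

\begin{proof}
Take an \textsc{Equality} protocol of depth $d=\DEQ(M)$ and fix an input $(x,y)$. Call a node $v$
\emph{consistent} if $a_u(x)=b_u(y)$ at every ancestor $u$ where the path to $v$ turns left. Nodes
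of the correct path are consistent, and children of inconsistent nodes are inconsistent.

Consistency of $v$ is the equality of a tuple known to Alice and a tuple known to Bob. To
\emph{test} $v$, they apply a fresh public random function with values in $\zo^4$ to their tuples.
Alice sends her value, and Bob says whether it matches his. This costs 5 bits. A consistent node
always passes, and an inconsistent node passes with probability $1/16$. The players run
Algorithm~\ref{alg:dfs} with $r=4d+\lceil\log(1/\delta)\rceil$, at a cost of $5r$ bits.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State Start with a stack containing only the root.
\For{$r$ rounds}
  \State Test the node $v$ on top of the stack.
  \If{$v$ fails} remove $v$.
  \ElsIf{$v$ is an inner node} replace $v$ by its two children, with the left child on top.
  \Else\ leave the stack as it is.
  \EndIf
\EndFor
\State \Return the label of the top node if it is a leaf, and an arbitrary fixed value otherwise.
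\end{algorithmic}
\caption{Depth-First Protocol}\label{alg:dfs}
\end{algorithm}

\begin{claim}
The stack always contains a consistent node, and the topmost such node $w$ lies on the correct path.
A round that tests $w$ moves it one step down that path, unless $w$ is a leaf. All other rounds
leave $w$ unchanged.
\end{claim}
\begin{proof}[Proof of claim]
Initially $w$ is the root. Testing an inconsistent node can only add inconsistent nodes. If $w$ is
tested, it passes, and if it is an inner node it is replaced by its children. The left child is
consistent exactly when the correct path turns left at $w$, and the right child is always
consistent. So the topmost consistent node becomes the next node of the correct path.
\end{proof}

Consider a run with a wrong output. The correct leaf was never on top of the stack, since it would
have stayed there. By the claim, at most $d$ rounds tested a consistent node. Next, each failure
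shrinks the stack by one, each pass grows it by at most one, and the stack is never empty, so at
least $r/2$ tests passed. Hence at least $r/2-d$ tests passed at inconsistent nodes.

The sequence of outcomes in $\{\text{pass},\text{fail}\}^r$ determines the node tested in each
round, and the output. The hashes are independent, so each sequence with a wrong output has
probability at most $16^{-(r/2-d)}$. The error is therefore at most
$2^r\cdot16^{-(r/2-d)}=2^{4d-r}\le\delta$.
\end{proof}

\section{A Direct Lower Bound for Hamming Distance, and Consequences}

We turn to the second half of Theorem~\ref{thm:main}. For $n\ge2$, the problem
$(\HD_1^n)^{\otimes k}$ takes exactly $k$ queries to $\HD_1$: one per copy is enough, and a
shallower tree cannot produce all $2^k$ outputs. It remains to bound its randomized cost.

\begin{theorem}\label{thm:hd}
For all $n\ge3$, $k\ge2$ and $0<\delta\le1/4$,
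\[
  \R_\delta\big((\HD_1^n)^{\otimes k}\big)\ \ge\ \frac k4\,\log\frac1{3/n+8\delta/k}.
\]
In particular, if $n\ge k$ then $M=(\HD_1^n)^{\otimes k}$ satisfies
$\R_{1/4}(M)\ge\frac k4\log\frac k5=\Omega\big(\D^{\HD_1}(M)\log\D^{\HD_1}(M)\big)$.
\end{theorem}

The hard inputs have distance 1 or 3 in each copy. We show that a rectangle which contains many
inputs with one pattern of distances must also contain many in which a 1 has become a 3. This comes
from a lemma comparing a walk with the walks in which one step is replaced by three.

\subsection{Three-Step Lemma}

For functions $f,g$ on a finite set $V$, write $\langle f,g\rangle=\frac1{|V|}\sum_vf(v)g(v)$.

\begin{lemma}\label{lem:walk}
Let $P_1,\dots,P_t$ be symmetric $V\times V$ matrices with nonnegative entries, and let
$f,g\colon V\to[0,1]$. Put $m=\langle f,P_1\cdots P_t\,g\rangle$, and let $m_i$ be the same
expression with $P_i^3$ in place of $P_i$. Then
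\[
  m_1m_2\cdots m_t\ \ge\ m^{t+2}.
\]
\end{lemma}

When all the $P_i$ are equal, this follows from \cite[Theorem~1.3]{Sag18}. The conditioned walk
below and the idea of tripling each step in turn come from Sa\u{g}lam's proof. The count of $t$
tripled steps and two endpoints appears in the simpler proof of Blekherman \& Raymond \cite{BR23}
for walks in graphs. Those arguments build distributions on longer walks and compare entropies. We
use a telescoping product instead.

\begin{proof}
Assume $m>0$. Define $f_0=f$ and $f_i=P_if_{i-1}$, and from the other end $g_t=g$ and
$g_{i-1}=P_ig_i$. By symmetry of the matrices,
\[
  m_i=\langle f_{i-1},P_i^3g_i\rangle=\langle g_{i-1},P_if_i\rangle .
\]
Draw $(\bm z_0,\dots,\bm z_t)\in V^{t+1}$, giving each sequence probability
$f(z_0)P_1(z_0,z_1)\cdots P_t(z_{t-1},z_t)g(z_t)/(m|V|)$. Summing out the other coordinates gives
\[
  \Prob[\bm z_i=v]=\frac{f_i(v)g_i(v)}{m|V|},\qquad
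  \Prob[\bm z_{i-1}=u,\ \bm z_i=v]=\frac{f_{i-1}(u)P_i(u,v)g_i(v)}{m|V|}.
\]
So the ratio $\bm\rho_i=f_i(\bm z_i)/g_i(\bm z_i)$ is well defined and positive with probability 1,
and
\begin{gather*}
  \E[\bm\rho_0]\le\frac{\langle f,f\rangle}m\le\frac1m,\qquad
  \E\Big[\frac1{\bm\rho_t}\Big]\le\frac{\langle g,g\rangle}m\le\frac1m,\\
  \E\Big[\frac{\bm\rho_i}{\bm\rho_{i-1}}\Big]
    \le\sum_{u,v}\frac{g_{i-1}(u)P_i(u,v)f_i(v)}{m|V|}=\frac{m_i}m .
\end{gather*}
(In each case the first inequality only adds nonnegative terms for outcomes of probability zero.)
The $t+2$ random variables
\[
  \bm\rho_0,\quad\frac{\bm\rho_1}{\bm\rho_0},\quad\dots,\quad
  \frac{\bm\rho_t}{\bm\rho_{t-1}},\quad\frac1{\bm\rho_t}
\]
have product 1. Summing Jensen's inequality $\log\E[\bm X]\ge\E[\log\bm X]$ over them shows that the
product of their expectations is at least 1. Thus $m_1\cdots m_t/m^{t+2}\ge1$.
\end{proof}

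\subsection{Proof of the Direct Sum Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hd}]
Let $V=(\zo^n)^k$ and $t=\lceil k/2\rceil$, and regard outputs as subsets of $[k]$. For
$S\subseteq[k]$, let $\mu_S$ be the uniform distribution on pairs $(x,y)\in V\times V$ whose $i$-th
blocks are at distance 1 for $i\in S$, and at distance 3 for $i\notin S$. Under $\mu_S$ the correct
output is always $S$.

\begin{claim}
For every rectangle $R=A\times B$ and every set $S$ of size $t$,
\[
  \mu_S(R)^{1+2/t}\ \le\ \frac3n\,\mu_S(R)+\frac1t\sum_{i\in S}\mu_{S\setminus\{i\}}(R).
\]
\end{claim}
\begin{proof}[Proof of claim]
Let $P_i$ be the transition matrix on $V$ that flips one random bit of block $i$, and let $Q_i$ flip
three distinct random bits of block $i$. These matrices are symmetric and commute, and
\[
  m:=\mu_S(R)=\Big\langle\mathbf 1_A,\ \prod_{i\in S}P_i\,g\Big\rangle,
  \qquad\text{where } g=\prod_{j\notin S}Q_j\,\mathbf 1_B\text{ has values in }[0,1].
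\]
Three independent flips are either distinct or amount to a single flip. So
$P_i^3=\alpha P_i+(1-\alpha)Q_i$, where $\alpha\le3/n$ is the probability that some two of them
coincide. Replacing $P_i$ by $P_i^3$ therefore turns $m$ into
$m_i\le\frac3nm+\mu_{S\setminus\{i\}}(R)$. By Lemma~\ref{lem:walk} and the AM--GM inequality,
$m^{1+2/t}\le\frac1t\sum_{i\in S}m_i$.
\end{proof}

Take a protocol with cost $c$ and error $\delta$. For a fixed choice of its coins, let
$\varepsilon_j$ be its error under $\mu_S$, averaged over all $S$ of size $j$. Fix the coins so that
$\varepsilon_t+\varepsilon_{t-1}\le2\delta\le1/2$. Let $\cL$ be the set of rectangles $R$ of the
protocol whose label $S_R$ has size $t$, and put
\[
  \sigma=\sum_{R\in\cL}\mu_{S_R}(R)=(1-\varepsilon_t)\binom kt\ \ge\ \frac12\binom kt\ \ge\ 1 .
\]
If $|U|=t-1$, then every rectangle in $\cL$ gives the wrong answer under $\mu_U$. Since
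$\binom k{t-1}\le\binom kt\le2\sigma$,
\[
  \sum_{R\in\cL}\ \sum_{i\in S_R}\mu_{S_R\setminus\{i\}}(R)
  \ \le\sum_{|U|=t-1}\ \sum_{R\in\cL}\mu_U(R)
  \ \le\ \varepsilon_{t-1}\binom k{t-1}\ \le\ 4\delta\sigma .
\]
Now use convexity of $z\mapsto z^{1+2/t}$, and then sum the claim over $\cL$:
\[
  \sigma\Big(\frac\sigma{|\cL|}\Big)^{2/t}
  \ \le\ \sum_{R\in\cL}\mu_{S_R}(R)^{1+2/t}
  \ \le\ \Big(\frac3n+\frac{4\delta}t\Big)\sigma .
\]
As $\sigma\ge1$, $|\cL|\le2^c$ and $t\ge k/2$, this gives $2^{-4c/k}\le3/n+8\delta/k$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Optimal Bounds for \textsc{Equality} Queries and for Short Strings}

Together, the two theorems recover the following bound of \cite{HHH22}. Deriving it from boosting is
an idea of \cite{HR24}.

\begin{corollary}\label{cor:sep}
$\DEQ(\HD_1^n)=\Theta(\log n)$.
\end{corollary}
\begin{proof}
For the upper bound, compare the left halves and the right halves of the strings, reject unless
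exactly one pair differs, and recurse on that pair until one bit remains. For the lower bound, apply
Theorems~\ref{thm:hd} and~\ref{thm:eq} to $n$ copies:
\[
  \frac n4\log\frac n5\ \le\ \R_{1/4}\big((\HD_1^n)^{\otimes n}\big)
  \ \le\ 20n\cdot\DEQ(\HD_1^n)+10 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:tight}
For all $n,k\ge2$, we have $\R_{1/4}\big((\HD_1^n)^{\otimes k}\big)=\Theta(k\log\min\{n,k\})$.
\end{corollary}
\begin{proof}
The cost is $O(k\log k)$ by \eqref{eq:naive}, and $O(k\log n)$ by Theorem~\ref{thm:eq} and
Corollary~\ref{cor:sep}. Let $s=\min\{n,k\}$. If $s\ge25$, Theorem~\ref{thm:hd} gives the lower bound
$\frac k4\log\frac s5\ge\frac k8\log s$. If $s<25$, choose one input for each of the $2^k$ outputs.
Some fixing of the coins is correct on at least half of them, so the cost is at least $k-1$.
\end{proof}

\end{document}
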